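\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\II{\mathbb I}\def\Lip{\mathscr L}
\def\OO{\Omega}\def\tO{\tilde\Omega}\def\nn{\nabla}\def\pp{\partial}
\def\vv{\varepsilon}\def\dd{\delta}\def\la{\lambda}\def\si{\sigma}
\def\d{\,{\rm d}}\def\e{{\rm e}}\def\Hess{{\rm Hess}}\def\dv{{\rm div}}

\title{\bf Semigroup Properties and the Second Fundamental Form of an Arbitrary Open Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\OO$ be a relatively compact open subset of a Riemannian manifold, with no assumption on its boundary, and let $P_t$ be its Neumann semigroup. We prove that an $L^p$-gradient estimate for $P_t$ with factor $1+2\si\sqrt{t/\pi}+o(\sqrt t)$ forces the second fundamental form to be at least $-\si$ in the barrier sense, once a null set invisible to $P_t$ is filled in. The constant is sharp. As a consequence, semiconvex domains with the cone property are characterized among all bounded open subsets of $\R^n$ by two semigroup properties. The main tool is an $\vv$-regularity theorem: a heat kernel of almost Euclidean variance sees no boundary nearby.
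\end{abstract}

\section{Introduction}

This paper shows that a gradient estimate for the Neumann semigroup bounds the second fundamental form from below even when nothing is known about the boundary. To place the result, we first describe the smooth theory.

Let $M$ be a connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $\OO\subset M$ be a relatively compact open set and $P_t$ the Neumann semigroup of $\Delta$ on $\OO$. Suppose for the moment that $\pp\OO$ is smooth, with inward normal $N$ and second fundamental form $\II(X,Y)=-\langle\nn_XN,Y\rangle$. By Hsu \cite{Hsu}, the bounds ${\rm Ric}\ge-K$ and $\II\ge-\si$ imply
\begin{equation}\label{Hsu}
|\nn P_tf|\le\e^{Kt}\,\E\big[|\nn f|(X_t)\e^{\si l_t}\big],
\end{equation}
where $X_t$ is the reflecting diffusion and $l_t$ its boundary local time. Wang \cite{W} proved the converse and found several further equivalent inequalities. Sturm \cite{S25} then eliminated the local time. For $\si\ge0$ and $p\in(1,\infty)$ he proved the equivalence of
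\begin{enumerate}
\item[(i)] $\II\ge-\si$;
\item[(ii)] $|\nn P_tf|\le\e^{2\si\sqrt{t/\pi}+O(t)}(P_t|\nn f|^p)^{1/p}$ for $f\in C^1(\bar\OO)$;
\item[(iii)] $\|\nn P_tf\|_\infty\le\e^{2\si\sqrt{t/\pi}+O(t)}\|\nn f\|_\infty$ for $f\in C^1(\bar\OO)$.
\end{enumerate}

Gradient estimates make sense on any open set, and in the theory of distribution-valued Ricci bounds \cite{S20,ERST} they take the place of boundary curvature bounds. But the proofs that recover (i) from them start from a smooth boundary. Can a set with slits, infinitely many tiny holes or a fractal boundary satisfy (ii), or does the estimate itself create the regularity? In the convex case, Han \cite{Han} deduced convexity from the condition ${\rm CD}(K,\infty)$ for a class of Lipschitz domains; see also \cite{KZ}. That approach does not reach $\si>0$, since a smooth non-convex domain satisfies no condition ${\rm CD}(K,\infty)$.

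From now on $\OO$ is an arbitrary relatively compact open set, and $P_t$ is the semigroup of the form $\int_\OO|\nn f|^2$ with domain $H^1(\OO)$. Let $\Lip$ be the class of bounded $f\in H^1(\OO)$ with bounded gradient. For $p\in[1,\infty)$ we consider
\begin{equation}\label{G}
|\nn P_tf|\le(1+\omega(t))\,(P_t|\nn f|^p)^{1/p}\quad\text{on }\OO,\qquad f\in\Lip.
\end{equation}

The semigroup does not change if, for instance, a closed set of zero $(n-1)$-dimensional measure is deleted from $\OO$. We therefore let $\tO$ be the union of all open sets $V\subset M$ such that $V\setminus\OO$ is a null set and every $f\in H^1(\OO)$ restricts to an element of $H^1(V)$. Then $\tO\supset\OO$, the difference is a null set, and $H^1(\tO)=H^1(\OO)$. So the two sets have the same semigroup, and repeating the operation adds nothing.

We say that an open set $D$ satisfies $\II\ge-\si$ if the following holds. Whenever $o\in\pp D$ and $\varphi$ is a $C^2$-function near $o$ with $\varphi(o)=0$, $\nn\varphi(o)\ne0$ and $\{\varphi<0\}\subset D$, one has
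$$\Hess_\varphi(X,X)\ge-\si|\nn\varphi(o)|\,|X|^2,\qquad X\in T_oM,\ X\perp\nn\varphi(o).$$
This is the usual condition when $\pp D$ is smooth. In $\R^n$ it implies that ${\rm dist}(x,\pp D)-\frac\si2|x|^2$ is locally concave in $D$ (Lemma \ref{L4}). Our main result is the following.

\begin{thm}\label{T1}
Let $\OO$ be any relatively compact open subset of $M$, and let $p\in[1,\infty)$ and $\si\ge0$. If $(\ref{G})$ holds for small $t$ with
$$\omega(t)=2\si\sqrt{t/\pi}+o(\sqrt t),$$
then $\tO$ satisfies $\II\ge-\si$.
\end{thm}

The constant cannot be improved, by the equivalence of (i) and (ii). For $M=\R^n$ and $\si=0$ the theorem gives a gap: either all components of $\tO$ are convex, or $\limsup_{t\to0}\omega(t)/\sqrt t>0$.

Theorem \ref{T1} also leads to a characterization of semiconvex domains. An open set $D\subset\R^n$ has the \emph{cone property} if there are $R,r>0$ such that for each $x\in D$ the convex hull of $\{x\}\cup B(y,r)$ lies in $D$ for some $y$ with $|x-y|\le R$. Let $p_t(x,y)$ be the kernel of $P_t$.

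\begin{thm}\label{T2}
For a bounded open set $\OO\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\tO$ has the cone property and satisfies $\II\ge-\si$ for some $\si\ge0$;
\item[$(2)$] $\|p_t\|_\infty=O(t^{-n/2})$ as $t\to0$, and for every $p\in(1,\infty)$ the estimate $(\ref{G})$ holds for small $t$ with $\omega(t)=O(\sqrt t)$;
\item[$(3)$] $\|p_t\|_\infty=O(t^{-n/2})$ as $t\to0$, and for some $p\in[1,\infty)$ the estimate $(\ref{G})$ holds for small $t$ with $\omega(t)=O(\sqrt t)$.
\end{enumerate}
\end{thm}

The difficulty is that a general open set has no normal, no local time, no volume doubling and no Gaussian bounds. Section 2 deals with this through an $\vv$-regularity theorem. Its use of almost orthonormal smoothed coordinates is inspired by Cheeger and Colding \cite{CC}, and its use of a weak $L^1$ estimate by Allard's strong constancy lemma \cite{A}. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Our argument needs $p<\infty$, and we leave open whether the analogue of (iii) suffices in Theorem \ref{T1}.

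\section{An $\vv$-regularity theorem}

Only a neighborhood of $\bar\OO$ matters, so in Sections 2 and 3 we take $M$ compact, with distance $d$ and volume measure $v$. By Jensen's inequality we may assume $p\ge2$. In this section $C,c$ denote positive constants that depend only on $M$ and $p$ and do not change when the metric is rescaled. In particular, balls of radius $r$ have volume at most $Cr^n$, and $M$ is $C$-bi-Lipschitz to a subset of a fixed Euclidean space.

For small $\vv>0$, a point $o\in M$ and a smooth map $\xi:M\to\R^n$, we consider the following condition.
\begin{enumerate}
\item[$(H_\vv)$] The estimate (\ref{G}) holds with $\omega(t)=\vv$ for $0<t\le1/\vv$. The operator norm of $d\xi$ is at most $1+\vv$ on $M$. The map $\xi$ sends a neighborhood $U$ of $o$ diffeomorphically onto $\{|x|<1/\vv\}$, with $\xi(o)=0$, and $|g_{ij}-\dd_{ij}|\le\vv$ in this chart.
\end{enumerate}
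We identify $U$ with its image. Cubes and Lebesgue measure $|\cdot|$ refer to this chart, and $Q_0=(-\frac12,\frac12)^n$.

\begin{thm}\label{T21}
For every $L>0$ there is $\vv>0$ with the following property. If $(H_\vv)$ holds and some $z\in\OO$ satisfies
$$\sup_{s\le1}P_sd(o,\cdot)(z)\le L,\qquad P_1|\xi|^2(z)-|P_1\xi(z)|^2\ge2n-\vv,$$
then $\frac14Q_0\subset\tO$.
\end{thm}

Let $\gamma_s(x)=(4\pi s)^{-n/2}\e^{-|x|^2/4s}$. We use three standard facts. The first is the usual calculus of local Dirichlet forms, and the others are from \cite{J} and \cite{CF}.
\begin{enumerate}
\item[(I)] The kernel $p_t$ is smooth and symmetric, has total mass one, and dominates the Dirichlet heat kernel of any ball in $\OO$. For $f\in\Lip^k$, $F\in C^2(\R^k)$ and $u_s=P_{T-s}f$,
$$\frac{\rm d}{{\rm d}s}P_sF(u_s)=\sum_{i,j}P_s\big(\pp_i\pp_jF(u_s)\langle\nn u^i_s,\nn u^j_s\rangle\big),\qquad0<s<T.$$
\item[(II)] The operators $F\mapsto\pp_i\pp_j\int_0^s\gamma_{s-\tau}*F_\tau\d\tau$ are of weak type $(1,1)$ on $(0,\infty)\times\R^n$.
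\item[(III)] If $w>0$ and $|Q|^{-1}\int_Qw\le A\inf_Qw$ for all cubes $Q\subset Q_0$, then $\int_{Q_0}w^{1+\theta}\le A'(\inf_{Q_0}w)^{1+\theta}$, where $\theta,A'>0$ depend only on $A$ and $n$.
\end{enumerate}

We assume $(H_\vv)$ for the rest of the section and extend $p_t(x,\cdot)$ by zero outside $\OO$. By (I), for $t\le1/\vv$ and $f\in\Lip$,
\begin{equation}\label{V}
P_tf^2-(P_tf)^2=2\int_0^tP_s|\nn P_{t-s}f|^2\d s\le2(1+\vv)^2t\|\nn f\|_\infty^2.
\end{equation}
Put $\kappa=(1+\vv)^4$ and
$$\Phi_t=P_t\xi,\qquad a_t^{ij}=\langle\nn\Phi^i_t,\nn\Phi^j_t\rangle,\qquad q_t={\rm tr}(\kappa I-a_t).$$
Then $0\le a_t\le\kappa I$ for $t\le1/\vv$. Hence $q_t\ge0$ and $|a_t-I|\le C(q_t+\vv)$.

\begin{lem}\label{L22}
$(1)$ $P_sq_t\le C(q_{t+s}+\vv)$ for $t+s\le1/\vv$.

$(2)$ Let $f\in\Lip$ with $|\nn f|\le2$, let $B\subset M$ be a ball of radius $r$, and let $k\ge1$ be an integer. Then $\int_{B\cap\OO}(P_tf-f)^{2k}\d v\le C_kt^kr^n$ for $t\le\min\{r^2,1\}$.

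$(3)$ $\Lip$ is dense in $H^1(\OO)$.
\end{lem}

\begin{proof}
(1) The functions $b_t=a_t^{jj}/\kappa$ take values in $[0,1]$, and (\ref{G}) gives $b_{t+s}^{p/2}\le(1+\vv)^pP_sb_t$. Thus $P_s(1-b_t)\le p\vv+\frac p2(1-b_{t+s})$. Now sum over $j$.

(2) Let $w=P_tf-f$. Take $0\le\phi\le1$, equal to $1$ on $B$ and to $0$ outside $2B$, with $|\nn\phi|\le1/r$. Since $\nn P_tf$ and $\nn w$ are bounded by $C$,
\begin{align*}
\frac{\rm d}{{\rm d}t}\int_\OO(\phi w)^{2k}&=-2k\int_\OO\langle\nn P_tf,\nn(\phi^{2k}w^{2k-1})\rangle\\
&\le C_k\int_{2B\cap\OO}\big(|\phi w|^{2k-2}+r^{-1}|\phi w|^{2k-1}\big).
\end{align*}
By H\"older's inequality, $Z=(r^{-n}\int_\OO(\phi w)^{2k})^{1/k}$ satisfies $Z'\le C_k(1+\sqrt Z/r)$ where it is positive. As $Z(0)=0$, we get $Z\le C_kt$.

(3) Let $f\in\Lip$ with $|f|\le1$, and put $N(t)=\|\nn P_tf\|_\infty$. For $t\le1$ and $s\le t/2$, (\ref{G}) gives
$$|\nn P_tf|^p\le CN(t/2)^{p-2}P_s|\nn P_{t-s}f|^2.$$
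Integrating in $s$ and using the identity in (\ref{V}), we obtain $tN(t)^p\le CN(t/2)^{p-2}$. So the finite number $S=\sup_{t\le1}\sqrt tN(t)$ satisfies $S^p\le CS^{p-2}$, whence $S\le C$. By approximation in $L^2$, $P_tf\in\Lip$ for every bounded $f$. Finally, bounded functions are dense in $H^1(\OO)$, and $P_tf\to f$ in $H^1(\OO)$ for $f\in H^1(\OO)$.
\end{proof}

For $\eta\ge\vv$, call $x\in\OO\cap U$ \emph{$\eta$-regular} if $|x|<1/(2\vv)$ and $q_T(x)\le\eta$ for some $T\in[\frac1{16},2]$. In the rest of this section, $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in all data other than $M$ and $p$.

\begin{lem}\label{L23}
Let $x$ be $\eta$-regular with $\eta\le c$, and let $0<r\le\frac14$. There is a set $S(x,r)\subset[r^2/4,r^2/2]$ of measure at least $r^2/8$ such that, for $s\in S(x,r)$,
\begin{gather}
\int_\OO|f-f(x)|\,p_s(x,\cdot)\d v\le Cr\|\nn f\|_\infty,\qquad f\in\Lip,\label{A}\\
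\int_U\big|p_s(x,y)-\gamma_s(y-\Phi_s(x))\big|\d y=o(1),\qquad|\Phi_s(x)-x|\le Cr.\label{B}
\end{gather}
\end{lem}

\begin{proof}
(a) \emph{Most of the heat kernel is bounded.} Let $u_s=\Phi_{T-s}-\Phi_T(x)$ for $0<s<r^2$. Let $\nu_s$ and $\mu_s^{ij}$ be the images under $u_s$ of $p_s(x,\cdot)\d v$ and $(a^{ij}_{T-s}-\dd_{ij})p_s(x,\cdot)\d v$. By (I),
$$\pp_s\nu_s=\Delta\nu_s+\sum_{i,j}\pp_i\pp_j\mu^{ij}_s\quad\text{on }\R^n,$$
and $\nu_s$ tends to the Dirac mass at $0$ as $s\to0$. By Lemma \ref{L22}(1), $\mu_s^{ij}$ has total variation at most $C\eta$.

Mollify in space and apply Duhamel's formula and (II). As the mollification is removed, the mollified $\nu_s$ converge almost everywhere to the density $\nu_s^{ac}$ of the absolutely continuous part. Hence the subset of $(0,r^2)\times\R^n$ where $|\nu^{ac}_s-\gamma_s|>\sqrt\eta\,r^{-n}$ has measure at most $C\sqrt\eta\,r^{n+2}$. It follows that
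$$\int_{r^2/4}^{r^2/2}\int_{\R^n}(\gamma_s-\nu_s^{ac})^+=o(1)r^2.$$
So $\int\min\{\gamma_s,\nu_s^{ac}\}=1-o(1)$ on a set $S(x,r)$ of the required measure.

For such $s$, multiply $p_s(x,\cdot)$ by the density of $\min\{\gamma_s,\nu_s^{ac}\}\d y$ with respect to $\nu_s$, evaluated at $u_s$. This gives a function $0\le h\le p_s(x,\cdot)$ of mass $1-o(1)$ whose image under $u_s$ is at most $\gamma_s$. By the area formula,
$$\int_Ah\d v\le\int_{u_s(A)}\gamma_s\le\kappa^{n/2}\int_A\gamma_s(u_s)\d v$$
for Borel sets $A\subset\OO$. Therefore
\begin{equation}\label{h}
h\le\kappa^{n/2}\gamma_s(u_s)\le Cr^{-n}\quad\text{a.e.}
\end{equation}

(b) \emph{Proof of $(\ref{A})$.} Apply (\ref{V}) to the coordinates of a bi-Lipschitz embedding of $M$. This gives a ball $B\subset M$ of radius $Cr\ge4r$ with $p_s(x,\cdot)$-mass at least $\frac34$. Thus $\int_Bh\ge\frac14$ for small $\eta$. Let $|\nn f|\le1$, $t\le16r^2$ and $w=P_tf-f$. By (\ref{V}), (\ref{h}) and Lemma \ref{L22}(2),
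$$\tfrac14|P_sw(x)|\le\int_Bh\,|w-P_sw(x)|+\int_Bh\,|w|\le Cr.$$
That is, $|P_{s+t}f(x)-P_sf(x)|\le Cr$. Put $s_0=s$ and choose $s_j\in S(x,2^{-j}r)$ for $j\ge1$. The same estimate at scale $2^{-j}r$ gives $|P_{s_{j-1}}f(x)-P_{s_j}f(x)|\le C2^{-j}r$. Summing, $|P_sf(x)-f(x)|\le Cr$, and (\ref{A}) follows from (\ref{V}).

(c) \emph{Proof of $(\ref{B})$.} By (\ref{A}), $|\Phi_s(x)-x|\le Cr$, and $p_s(x,\cdot)$ has mass at most $C\vv$ outside $U$. Let $\bar h$ be the Lebesgue density of $1_Uh\d v$. Its image under $u_s$ is at most $\gamma_s$ and has mass $1-o(1)$, so $\int\bar h|u_s|^2\ge(2n-o(1))s$. By (\ref{h}) and (\ref{V}),
\begin{align*}
\int_U\bar h\log\frac{\bar h}{\gamma_s(\cdot-\Phi_s(x))}&\le C\vv+\frac1{4s}\int_U\bar h\big(|\xi-\Phi_s(x)|^2-|u_s|^2\big)\\
&\le C\vv+\frac{2n\kappa-2n+o(1)}4=o(1).
\end{align*}
Pinsker's inequality completes the proof.
\end{proof}

\begin{lem}\label{L24}
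There are constants $\eta_0,C_0>0$ such that, if $x,y$ are $\eta_0$-regular and $|x-y|\le4\sqrt n\,r$ with $r\le\frac14$, then
$$|f(x)-f(y)|\le C_0r\|\nn f\|_\infty\ \ (f\in\Lip),\qquad\int_0^{r^2}p_\tau(x,y)\d\tau\ge cr^{2-n}.$$
\end{lem}

\begin{proof}
Let $s\in S(x,r)$ and $s'\in S(y,r)$. Both Gaussians in (\ref{B}) are at least $cr^{-n}$ on the ball of radius $r$ about $x$. So for small $\eta_0$, the integral of $\min\{p_s(x,\cdot),p_{s'}(y,\cdot)\}$ over this ball is at least $c$. The first claim follows from (\ref{A}). The Cauchy--Schwarz inequality gives $p_{s+s'}(x,y)\ge cr^{-n}$, which we integrate over $s'$.
\end{proof}

Call a cube $Q$ \emph{$\beta$-good} if there is a measurable set $E\subset Q\cap\OO$ with $|Q\setminus E|\le\beta|Q|$ and
$$|f(x)-f(y)|\le C_0|x-y|\,\|\nn f\|_\infty,\qquad x,y\in E,\ f\in\Lip.$$
This notion is invariant under rescaling. Define on $\OO$
$$F=\vv+\int_0^{1/(2\vv)}\e^{-t}q_t\d t.$$
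The exponent in the next lemma is larger than one, and this is what drives the iteration.

\begin{lem}\label{L25}
There is a constant $\theta>0$ such that $Q_0$ is $\beta$-good with $\beta=C(\inf_{Q_0\cap\OO}F)^{1+\theta}$.
\end{lem}

\begin{proof}
Every $x\in Q_0\cap\OO$ is $8F(x)$-regular, and Lemma \ref{L22}(1) gives $P_sF\le CF$ for $s\le1$. Let $G=\{x\in Q_0\cap\OO:F(x)<\eta_0/8\}$. Let $Q\subset Q_0$ be a cube of side $4r$ and let $x\in Q\cap G$. By Lemma \ref{L24},
\begin{equation}\label{A1}
\int_{Q\cap G}F\le Cr^{n-2}\int_0^{r^2}P_\tau F(x)\d\tau\le C|Q|F(x).
\end{equation}
For $s\in S(x,r)$, the $p_s(x,\cdot)$-mass of $Q\setminus G$ is at most $CF(x)$ by Markov's inequality, while the Gaussian in (\ref{B}) is at least $cr^{-n}$ on $Q$. So there is a constant $\eta_1\in(0,\eta_0/8)$ such that
\begin{equation}\label{A2}
F(x)\le\eta_1\quad\Longrightarrow\quad|Q\setminus G|\le2^{-n-1}|Q|.
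\end{equation}

Suppose $F(x)\le\eta_1$. Let $Q_j$ be the maximal dyadic subcubes of $Q$ with $|Q_j\setminus G|>2^{-n-1}|Q_j|$. They cover $Q\setminus G$ up to a null set. They are proper subcubes, so $|Q_j\setminus G|\le\frac12|Q_j|$ by maximality. Also $F>\eta_1$ on $Q_j\cap G$, by (\ref{A2}) for $Q_j$. Thus
\begin{equation}\label{A3}
|Q\setminus G|\le\sum_j|Q_j\cap G|\le\eta_1^{-1}\int_{Q\cap G}F.
\end{equation}

Let $w=F$ on $G$ and $w=\eta_0/8$ on $Q_0\setminus G$. Then $|Q|^{-1}\int_Qw\le C\inf_Qw$. Indeed, this is trivial if $\inf_Qw\ge\eta_1$, and otherwise it follows from (\ref{A1}) and (\ref{A3}). By (III), $|Q_0\setminus G|\le C(\inf_{Q_0}w)^{1+\theta}$. By Lemma \ref{L24} we may take $E=G$.
\end{proof}

\begin{lem}\label{L26}
If $Q_0$ is $\beta$-good with $\vv\le\beta\le\frac12$, then for every integer $k\ge1$,
$$\int_{\OO\cap\frac12Q_0}q_t\le C_k(\beta+t^k),\qquad0<t\le1.$$
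\end{lem}

\begin{proof}
Derivatives in this proof are Euclidean, and implied constants may depend on $k$ and on the test function. Let $m^j=\Phi_t^j-\xi^j$. By Lemma \ref{L22}(2), $|m^j|\le C$ at some point of the set $E$ in the definition of goodness. So $m^j|_E$ extends to $Q_0$ with bounded Lipschitz norm, and the extension has the same gradient as $m^j$ a.e.\ on $E$. We compare $m^j$ with this extension, using $|m^j|\le1+|m^j|^{2k}$ outside $E$ and Lemma \ref{L22}(2). This gives
\begin{equation}\label{IP}
\int_{\OO\cap Q_0}\dv(m^jY)\d x=O(\beta+t^k),\qquad Y\in C_c^\infty(Q_0;\R^n).
\end{equation}

For $\psi\in C^\infty_c(Q_0)$ put $I_t(\psi)=\int_\OO\psi m^j\d v$. The weak heat equation, $(H_\vv)$ and (\ref{IP}) yield
$$\frac{\rm d}{{\rm d}t}I_t(\psi)=-\int_{\OO\cap Q_0}(\nn\psi\cdot\nn m^j+\pp_j\psi)\d x+O(\vv)=I_t(\Delta\psi)+O(\beta+t^k).$$
Since $I_0=0$ and $I_t(\Delta^k\psi)=O(1)$, $k$ iterations give $I_t(\psi)=O(\beta+t^k)$.

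Finally, $q_t\le C\vv+\sum_j(1-(\pp_j\Phi_t^j)^2)\le C\vv-2\sum_j\pp_jm^j$. Integrate this against a cut-off $\phi\in C_c^\infty(Q_0)$ with $\phi\ge1_{Q_0/2}$. Then use (\ref{IP}) and the bound for $I_t(\pp_j\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
(a) \emph{Goodness passes to a smaller scale.} For small $\beta$ define $\rho$ by $\rho^n=\beta^{\theta/(2+2\theta)}$, and fix $k\ge2n(1+\theta)/\theta$. Then $\rho^k\le\beta$, $\rho\le\frac14$ and $4\beta\le\rho^n$.

Suppose that $Q_0$ is $\beta$-good and $\vv\le\beta$, and let $Q\subset\frac12Q_0$ be a cube of side $\rho$. Rescale the metric, and translate and dilate $\xi$, so that $Q$ becomes the unit cube. Then $(H_\vv)$ still holds, and $F$ is replaced by
$$F_\rho=\vv+\int_0^{1/(2\vv)}\e^{-t}q_{\rho^2t}\d t.$$
Use Lemma \ref{L26} for $t\le1/\rho$ and the bound $q\le C$ for larger $t$. Since $|Q\cap\OO|\ge\rho^n/2$, we get $\inf_{Q\cap\OO}F_\rho\le C\rho^{-n}\beta$. By Lemma \ref{L25}, $Q$ is $C\beta^{1+\theta/2}$-good. We fix $\beta$ so small that $Q$ is $\beta$-good.

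(b) \emph{If $Q_0$ is $\beta$-good, then $\frac14Q_0\subset\tO$.} By (a) and induction, the cube of side $\rho^j$ centered at any $x\in\frac14Q_0$ is $\beta$-good for all $j\ge1$. Let $E_j(x)$ be the corresponding set. Lebesgue's density theorem gives $|\frac14Q_0\setminus\OO|=0$.

Let $f\in\Lip$ and $x\in\OO\cap\frac14Q_0$. The sets $E_j(x)$ and $E_{j+1}(x)$ meet, because $4\beta\le\rho^n$. As $f$ is continuous at $x$, it follows that $|f-f(x)|\le C\rho^j\|\nn f\|_\infty$ on $E_j(x)$. Moreover, $E_j(x)$ meets $E_j(y)$ when $|x-y|\le\rho^j/(2n)$. So $f$ extends to a Lipschitz function on $\frac14Q_0$. The claim follows from Lemma \ref{L22}(3).

(c) \emph{$Q_0$ is $\beta$-good.} By (\ref{V}) and the assumption on $z$, $\int_0^1P_sq_{1-s}(z)\d s\le C\vv$. Each $p_s(z,\cdot)$ gives mass at least $\frac12$ to $B(o,2L)$. So there are $T\in[\frac12,1]$ and $x\in\OO\cap B(o,2L)$ with $q_T(x)\le C\vv$. For small $\vv$ this point is $C\vv$-regular.

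Take $s\in S(x,\frac14)$. Then $P_sq_{T-s}(x)\le C\vv$, and the Gaussian in (\ref{B}) is bounded below on $Q_0$ in terms of $L$. Hence, if $\vv$ is small in terms of $L$, all points of $Q_0$ outside a set of measure $\beta$ lie in $\OO$ and satisfy $q_{T-s}\le\eta_0$. These points are $\eta_0$-regular, and Lemma \ref{L24} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The estimate (\ref{G}) extends to $\tO$ by continuity, so we may assume $\OO=\tO\ne M$. Let $\dd=d(\cdot,M\setminus\OO)$. Constants may now depend on $\omega$, and in (b) and (c) on the barrier.

Given $o\in M$ and small $r$, \emph{cut-off coordinates of radius $r$} will mean a smooth map $\xi:M\to\R^n$ that agrees with normal coordinates on $B(o,r)$ and satisfies $\|d\xi\|\le1+Cr^2$. To construct one, compose $\exp_o^{-1}$ with a smooth radial $1$-Lipschitz map that is the identity for $|x|\le r$ and vanishes for $|x|\ge4r$.

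We first keep geodesics away from the boundary, then show that the boundary is a graph near a contact point, and finally compute the constant.

\medskip
(a) \emph{For small $\ell$, if a geodesic $\Gamma\subset\OO$ has length at most $\ell$ and $\dd\ge\ell^{9/5}$ at both ends, then $\dd\ge\ell^{19/10}/8$ on $\Gamma$.}

Let $\la=\ell^{19/10}$ and $t=\la^2$, and let $x,y$ be the ends of $\Gamma$. Take $o\in\Gamma$. We may assume that $o$ is at distance more than $\la$ from $x$ and $y$. Let $\xi=(\xi^1,\xi^\perp)$ be cut-off coordinates of radius $10\ell$ at $o$ in which $\Gamma$ runs along the first axis in the positive direction. Since $\ell^2\le\la$, there is $A=1+O(\la)$ with
\begin{equation}\label{3A}
|\nn P_s(h\circ\xi)|\le A,\qquad s\le t,
\end{equation}
for all $1$-Lipschitz functions $h$ on $\R^n$.

By the domination in (I) and $\ell^{9/5}/\la=\ell^{-1/10}$, the kernels $p_s(x,\cdot)$ and $p_s(y,\cdot)$ differ in $L^1$ from those of $M$ by less than any power of $\ell$. In particular, $\Phi_s^1=\xi^1+O(t)$ at $x$ and $y$. Hence
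\begin{equation}\label{3B}
\int_\Gamma(A-\pp_1\Phi_s^1)\le C\la\ell,\qquad s\le t,
\end{equation}
and the integrand is non-negative. Thus $\Phi^1_s=\xi^1+O(\la\ell)$ on $\Gamma$.

Let $f=h(\xi^\perp)$ with $h$ $1$-Lipschitz. Applying (\ref{3A}) to $a\xi^1+bf$ for all $a^2+b^2=1$, we get
$$(\pp_1P_sf)^2\le A^2-(\pp_1\Phi^1_s)^2\le2A(A-\pp_1\Phi_s^1)\quad\text{on }\Gamma.$$
By (\ref{3B}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{3C}
|P_sf(z)-P_sf(x)|\le C\ell\sqrt\la=o(\la),\qquad z\in\Gamma,\ s\le t.
\end{equation}
As $\ell\to0$, the law of $\xi^\perp/\la$ under $p_t(x,\cdot)$ tends to the centered Gaussian with covariance $2I$. By (\ref{3C}) the same holds under $p_t(z,\cdot)$. So the total variance of $\xi^\perp$ under $p_t(z,\cdot)$ is at least $(2n-2-o(1))t$.

By (\ref{3B}) we can choose $z\in\Gamma$ with $d(o,z)\le\la$ and $\pp_1\Phi^1_t(z)\ge1-C\ell$. Then (\ref{G}) and (\ref{3A}) give $P_s|\nn\Phi^1_{t-s}|^2(z)\ge1-o(1)$ for $s<t$. By the identity in (\ref{V}), the variance of $\xi^1$ is at least $(2-o(1))t$. Altogether,
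$$P_t|\xi|^2(z)-|P_t\xi(z)|^2\ge(2n-o(1))t.$$

It remains to locate the kernels. By (\ref{3C}), the estimate for $\Phi^1_s$ and (\ref{V}), we have $P_s|\xi|(z)\le C\la$ for $s\le t$. Under $p_s(z,\cdot)$, the function $d(o,\cdot)$ has variance at most $C\la^2$ and mean at most $P_sd(o,\cdot)(x)+2\ell\le4\ell$. It equals $|\xi|$ on $B(o,10\ell)$. Therefore $P_sd(o,\cdot)(z)\le L\la$, with $L$ independent of $\ell$.

For small $\ell$, Theorem \ref{T21} now applies to the metric divided by $\la^2$. It gives $\dd(o)\ge\la/8$.

\medskip
(b) \emph{The boundary near a contact point.} Let $o$ and $\varphi$ be as in the definition of $\II\ge-\si$. In suitable normal coordinates $x=(x',x_n)$ at $o$, we have $\{\varphi<0\}=\{x_n>\psi(x')\}$ near $0$, where $\psi\in C^2$, $\psi(0)=0$ and $\nn\psi(0)=0$. As the first axis is an arbitrary tangent direction, it suffices to prove
\begin{equation}\label{goal}
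\pp_1^2\psi(0)\ge-\si.
\end{equation}

Balls and segments now refer to the coordinates. Take $R_0$ small and let $W=\{|x'|<20R_0,\ |x_n|<20R_0\}$, so that $|\psi|\le R_0/10$ there. Let $E$ be the set of $x\in W$ such that the vertical ray upward from $x$ stays in $\OO$ as long as it stays in $W$. Then $E$ is open and
$$E=W\cap\{x_n>\zeta(x')\},\qquad\zeta\le\psi,\qquad\zeta(0)=0.$$
We claim that $\zeta$ is Lipschitz near $0$, with
\begin{equation}\label{Z}
|\zeta(x')|\le C|x'|^{9/5},\qquad|\nn\zeta(x')|\le C|x'|^{4/5}\ \ \text{a.e.}
\end{equation}

The starting point is that, for $x,y\in\frac12W$ and $|x-y|\le\ell\le100R_0$,
\begin{equation}\label{S}
B(x,8\ell^{9/5})\cup B(y,8\ell^{9/5})\subset E\quad\Longrightarrow\quad[x,y]\subset E.
\end{equation}
To see this, let $x_\tau=(x',\max\{x_n,\tau\})$ and define $y_\tau$ likewise. For $\tau=R_0$ the geodesic from $x_\tau$ to $y_\tau$ lies above the graph of $\psi$, hence in $\OO$. By (a) and continuity, for all $\tau\le R_0$ it lies in $\{\dd\ge c\ell^{19/10}\}$. The segment $[x_\tau,y_\tau]$ is within $C\ell^2$ of this geodesic, so it lies in $\OO$ as well. These segments sweep out the vertical rays above $[x,y]$ up to height at least $R_0$. This proves (\ref{S}).

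Fix $|x'|\le R_0/10$. For $r\le2R_0$, let $s(r)$ be the least $s$ with $B((x',s),r)\subset E$, and for $r\le R_0$ put $a(r)=(s(2r)-s(r))/r$. We have $s(2R_0)\le2.1R_0$. Since $0\notin E$, we also have $s(R_0)\ge0.9R_0$. So $a(R_0)\le1.2$.

Suppose that $a\le2$ at the dyadic radii $R_0,R_0/2,\dots,r$, and let $s_1=\max\{s(r/2),s(r)-2r\}$. The balls $B((x',s_1),r/2)$ and $B((x',s(2r)),2r)$ lie in $E\cap\frac12W$, and their centers are at most $4r$ apart. Reduce both radii by $8(7r)^{9/5}$. By (\ref{S}), the convex hull of the reduced balls lies in $E$. Therefore
$$s(r)\le(1-\mu)s_1+\mu s(2r)\quad\text{with }\mu=\tfrac13+Cr^{4/5}.$$
This gives $s(r)-s_1\le(1+Cr^{4/5})a(r)r/2<2r$. Hence $s_1=s(r/2)$ and $a(r/2)\le(1+Cr^{4/5})a(r)$.

For small $R_0$, induction now yields $a\le2$ at all dyadic radii. As $s(r)\to\zeta(x')$ when $r\to0$, we get $s(r)\le\zeta(x')+2r$ at these radii. So $\zeta$ is $4$-Lipschitz on $\{|x'|\le R_0/10\}$.

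Apply (\ref{S}) to two points at height $C|x'-y'|^{9/5}$ above the graph. Near $0$ this gives
\begin{equation}\label{mid}
\zeta\Big(\frac{x'+y'}2\Big)\le\frac{\zeta(x')+\zeta(y')}2+C|x'-y'|^{9/5}.
\end{equation}
Taking $y'=-x'$ and using $\zeta\le\psi$, we obtain the first bound in (\ref{Z}). For a unit vector $e$, the quotient $D(h)=(\zeta(x'+he)-\zeta(x'))/h$ satisfies $D(h/2)\le D(h)+Ch^{4/5}$ by (\ref{mid}), and $D(|x'|)\le C|x'|^{4/5}$. Summing gives the second bound.

By the definition of $E$, the graph of $\zeta$ is disjoint from $\OO$ near $0$. So any function in $H^1(E)$ that vanishes outside a small neighborhood of $0$, extended by zero, belongs to $H^1(\OO)$.

\medskip
(c) \emph{The sharp constant.} Let $R\to0$, and put $\la=R^{3/2}$ and $r=R^{7/6}$. Let $\xi$ be cut-off coordinates of radius $10R$ extending our normal coordinates, and set
$$u=\int_0^\infty\e^{-s}P_{\la^2s}\xi^1\d s,\qquad m=u-\xi^1.$$
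By the semigroup property, (\ref{G}) holds for all $t$ with $\omega(t)\le C\sqrt t\,\e^{Ct}$. Since $\int_0^\infty2\sqrt{s/\pi}\,\e^{-s}\d s=1$ and $R^2=o(\la)$, dominated convergence gives
\begin{equation}\label{U}
\|\nn u\|_\infty\le1+\si\la+o(\la).
\end{equation}
Let $\bar m(x')$ be the trace of $m|_E$ at $(x',\zeta(x'))$. For $|x'|\le4R$ we have $|\nn\zeta|^2\le CR^{8/5}=o(\la)$. So (\ref{U}) implies
\begin{equation}\label{M1}
\pp_1\bar m\le\si\la+o(\la)\quad\text{a.e.\ on }\{|x'|\le4R\}.
\end{equation}

The resolvent equation reads $\int_\OO(\langle\nn u,\nn\phi\rangle+\la^{-2}m\phi)\d v=0$ for $\phi\in H^1(\OO)$. Let $\phi$ be Lipschitz on $E$, zero on $\OO\setminus E$, and supported in $\{|x'|<4R,\ |x_n|<4R\}$. In coordinates the equation becomes
\begin{equation}\label{R}
\int_E(\nn m\cdot\nn\phi+\la^{-2}m\phi J)\d x=-\int\phi(x',\zeta(x'))\,\pp_1\zeta\d x'+O(R^2)\int_E|\nn\phi|\d x,
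\end{equation}
where $J=1+O(R^2)$ is the volume density. By (\ref{Z}) and integration along vertical lines, the right side is at most $CR^{4/5}\int_E|\nn\phi|$.

Let $|z'|,|z_n|\le2R$. Take $\phi=w^2m$, where $w$ is $\e^{-|x-z|/(4\la)}$ times a cut-off equal to $1$ on $B(z,R)$. Since $m$ is bounded, derivatives of the cut-off contribute less than any power of $R$. Young's inequality gives $\int_Ew^2(|\nn m|^2+\la^{-2}m^2)\le CR^{8/5}\la^n$, and hence
\begin{equation}\label{En}
\int_{E\cap B(z,\la)}(|\nn m|+\la^{-1}|m|)\le CR^{4/5}\la^n.
\end{equation}

Write $x'=(x_1,x'')$. Let $T$ be the tent function $(R-|x_1|)^+$ mollified at scale $r$. Let $b$ be a smooth probability density supported in the unit ball of $\R^{n-2}$ (with $b=1$ if $n=2$), and put
$$\Xi(x')=T(x_1)\,r^{2-n}b(x''/r).$$
Then $\Xi\ge0$, $\int\Xi=R^2$, $|\pp_1\Xi|\le Cr^{2-n}$ and $|\nn\pp_1\Xi|\le Cr^{1-n}$. We use (\ref{R}) with
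$$\phi=\pp_1\Xi(x')\,\e^{-(x_n-\zeta(x'))/\la},$$
cut off at height $R$ with negligible error. Integration in $x_n$ gives
$$\int_E(\pp_nm\,\pp_n\phi+\la^{-2}m\phi)\d x=\la^{-1}\int\bar m\,\pp_1\Xi\d x'+o(R^2).$$
Since $r\ge\la$, we can cover the support by balls of radius $\la$ and apply (\ref{En}). The terms with derivatives in $x'$ are then bounded by
$$CR^{4/5}\la R\,\big(r^{-1}+R^{4/5}\la^{-1}\big)=C\big(R^{32/15}+R^{13/5}\big)=o(R^2).$$
The term containing $J-1$ and the last term of (\ref{R}) are $O(R^3)$. Integrating by parts in $x_1$ and using (\ref{M1}), we arrive at
$$\int\zeta\,\pp_1^2\Xi\d x'=-\la^{-1}\int\Xi\,\pp_1\bar m\d x'+o(R^2)\ge-\si R^2+o(R^2).$$

Now $\pp_1^2\Xi$ is the sum of two probability densities supported within $Cr$ of $\pm Re_1$, minus twice a probability density supported within $Cr$ of $0$. Near $\pm Re_1$ we use $\zeta\le\psi$. Near $0$ we use $|\zeta|\le Cr^{9/5}=CR^{21/10}$. So the left side is at most $\pp_1^2\psi(0)R^2+o(R^2)$. This proves (\ref{goal}) and the theorem.\qed

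\section{Semiconvex domains}

In this section $\OO=\tO$ is a bounded open subset of $\R^n$. We write $D(x,R)$ for the component of $\OO\cap B(x,R)$ containing $x$. Constants may depend on $\OO$.

\begin{lem}\label{L4}
Suppose that $\OO$ satisfies $\II\ge-\si$ with $\si\ge0$. Then $\dd-\frac\si2|\cdot|^2$ is concave on every segment in $\OO$. If $\si R^2\le\dd(x)$ and $y\in D(x,R)$, then $[x,y]\subset\OO$ and
\begin{equation}\label{star}
\dd((1-\mu)x+\mu y)\ge\tfrac12(1-\mu)\dd(x)+\mu\dd(y),\qquad\mu\in[0,1].
\end{equation}
In particular, the components of $\OO$ are convex when $\si=0$.
\end{lem}

\begin{proof}
Let a $C^2$-function $\chi$ touch $\dd$ from below at $x\in\OO$. Let $o$ be a nearest boundary point and $N=(x-o)/\dd(x)$, so that $\nn\chi(x)=N$. For an affine function $\tau$ with $\tau(o)=\dd(x)$, put
$$\varphi(y)=\tau(y)-\chi(y+\tau(y)N).$$
Then $\varphi(o)=0$ and $\nn\varphi(o)=-N$. If $y$ is near $o$ and $\varphi(y)<0$, then $\dd(y+\tau(y)N)>\tau(y)$, so $y\in\OO$. Hence, for $X\perp N$ and $Y=X+(\nn\tau\cdot X)N$, we have $\Hess_\chi(Y,Y)\le\si|X|^2\le\si|Y|^2$ at $x$. Such vectors $Y$ are dense in $\R^n$. So $\Hess_\dd\le\si$ in the viscosity sense, which is equivalent to the stated concavity \cite{ALL}.

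Concavity gives (\ref{star}) for those $y\in D(x,R)$ with $[x,y]\subset\OO$. This set of $y$ is open, and by (\ref{star}) it is closed in $D(x,R)$. So it is all of $D(x,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The implication $(2)\Rightarrow(3)$ is trivial.

(a) $(3)\Rightarrow(1)$. Theorem \ref{T1} gives $\II\ge-\si$ for some $\si$. The bound on $p_t$ implies the Nash inequality $\|f\|_2^{2+4/n}\le C\|f\|_{H^1}^2\|f\|_1^{4/n}$ (see \cite{D}). Apply it to $(R-|\cdot-x|)1_{D(x,R)}$ with $R\le1$. This gives $R^2|D(x,R/2)|\le C|D(x,R)|^{1+2/n}$. Iterating upward from small radii, we obtain $|D(x,R)|\ge cR^n$.

Fix $L$ large, and then $r_0$ so small that $Lr_0\le1$ and $100n\si L^2r_0\le1$. Let $r=\dd(x)\le r_0$ and $K_1=\frac12(x+D(x,Lr))$. This set is connected, and $\dd\ge r/4$ on it by (\ref{star}). Let $K_{j+1}$ be the union of all segments from $K_1$ to $K_j$. By Lemma \ref{L4} and induction, for $j\le n+1$ the set $K_j$ is a connected subset of $\OO\cap B(x,Lr/2)$ on which $\dd\ge r/4-j\si(Lr)^2$.

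By Carath\'eodory's theorem, $K_{n+1}$ is the convex hull of $K_1$. It has volume at least $c(Lr)^n$ and diameter at most $Lr$, so it contains a ball of radius $c'Lr$. For $L\ge2/c'$ we have thus found $x_1\in D(x,Lr)$ with $\dd(x_1)\ge2r$.

Repeat this until a point $y$ with $\dd(y)>r_0$ is reached. Then $x\in D(y,4Lr_0)$. By (\ref{star}), the convex hull of $\{x\}\cup B(y,r_0/2)$ lies in $\OO$. This is the cone property.

(b) $(1)\Rightarrow(2)$. We approximate by smooth domains. By the cone property, there is $c_0\in(0,1)$ such that, for small $R$, each $x\in\OO$ is joined to $\{\dd\ge c_0R\}$ by a segment in $\OO$ of length at most $R$. Fix such an $R$ with $100\si R\le c_0$. Choose finitely many points $y_i$ with $\dd(y_i)\ge c_0R$ such that the sets $D(y_i,2R)$ cover $\OO$.

Let $\dd_k$ be a mollification of $\dd$ at scale $1/(2k)$, and let $\OO_k=\{\dd_k>2/k\}$. As $k$ runs through the powers of $4$, these sets increase to $\OO$. By Lemma \ref{L4},
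$$\nn\dd(x)\cdot(y_i-x)\ge c_0R-\dd(x)-8\si R^2\quad\text{for a.e.\ }x\in D(y_i,4R).$$
So for large $k$ we have $\nn\dd_k(x)\cdot(y_i-x)\ge c_0R/4$ on $\pp\OO_k\cap D(y_i,3R)$. Also $\Hess_{\dd_k}\le\si$ on $\pp\OO_k$. Thus $\OO_k$ is smooth and satisfies $\II\ge-12\si/c_0$.

The vector field $V(x)=\sum_i(3R-|x-y_i|)1_{D(y_i,3R)}(x)(y_i-x)$ has components in $\Lip$, and $V\cdot N\ge c$ on $\pp\OO_k$. The divergence theorem gives, uniformly in $k$,
\begin{equation}\label{tr}
\int_{\pp\OO_k}|f|\le C\int_{\OO_k}(|\nn f|+|f|).
\end{equation}
Together with the $L^1$-Sobolev inequality in $\R^n$ for $f1_{\OO_k}$, this yields a uniform Nash inequality on $\OO_k$. By \cite{D}, the Neumann kernels $p^k_t$ of $\OO_k$ satisfy
$$p^k_t(x,y)\le Ct^{-n/2}\e^{-|x-y|^2/5t},\qquad t\le1.$$
Applying (\ref{tr}) to this Gaussian, we get $\E^xl_t=\int_0^t\int_{\pp\OO_k}p^k_s(x,\cdot)\le C\sqrt t$. By Khas'minskii's lemma, $\E^x\e^{al_t}\le(1-Ca\sqrt t)^{-1}$ whenever $0\le Ca\sqrt t<1$. So (\ref{Hsu}) and H\"older's inequality give (\ref{G}) on $\OO_k$ for each $p>1$, with $\omega(t)=O(\sqrt t)$ uniformly in $k$.

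The closed forms $\int_{\OO_k}|\nn f|^2$ on $L^2(\OO)$ increase to the Neumann form of $\OO$, so their semigroups converge strongly to $P_t$ \cite{Si}. By interior parabolic regularity, the convergence is locally smooth for bounded data. Both (\ref{G}) and the kernel bound therefore pass to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled,} Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints,} J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products,} Ann. of Math. 144 (1996), 189--237.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals,} Studia Math. 51 (1974), 241--250.

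\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory,} Cambridge University Press, 1989.

\bibitem{ERST} M. Erbar, C. Rigoni, K.-T. Sturm and L. Tamanini, \emph{Tamed spaces -- Dirichlet spaces with distribution-valued Ricci bounds,} J. Math. Pures Appl. 161 (2022), 1--69.

\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds,} Adv. Math. 373 (2020); arXiv:1902.00942.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary,} Michigan Math. J. 50 (2002), 351--367.

\bibitem{J} B. F. Jones, \emph{A class of singular integrals,} Amer. J. Math. 86 (1964), 441--462.

\bibitem{KZ} V. Kapovitch and X. Zhu, \emph{On the intrinsic and extrinsic boundary for metric measure spaces with lower curvature bounds,} arXiv:2210.07405.

\bibitem{Si} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems,} J. Funct. Anal. 28 (1978), 377--385.

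\bibitem{S20} K.-T. Sturm, \emph{Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows,} Geom. Funct. Anal. 30 (2020), 1648--1711.

\bibitem{S25} K.-T. Sturm, \emph{Gradient and transport estimates for heat flow on nonconvex domains,} arXiv:2502.01915.

\bibitem{W} F.-Y. Wang, \emph{Semigroup properties for the second fundamental form,} arXiv preprint, August 2009; Doc. Math. 15 (2010).

\end{thebibliography}
\end{document}
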